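\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}

\title{\bf On ghosts of hidden nonlinear superconformal symmetry in conformal mechanics and Calogero models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the breaking of the hidden nonlinear superconformal symmetry of conformal mechanics does not depend on the boundary condition or on the choice of the space of states. For the coupling $l(l+1)$, every realization with a ground state contains at least $\lceil l/2\rceil$ negative-norm states (ghosts), and the bound is attained. We find the exact minimal number of ghosts for the order $n$ superconformal symmetry at every $n$ and every real value of its parameter, and for the double superconformal symmetry. For the rational Calogero model of a Coxeter group of rank $r$ at integer couplings, we classify the irreducible realizations of every algebra between the manifest and the full hidden symmetry. The number of ghosts up to level $d$ grows as an explicit constant times $d^{\,r-1}$. A single hidden integral excludes unitarity, and for three or more particles it forces infinitely many ghosts.
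\end{abstract}

\section{Introduction}

Conformal mechanics \cite{AFF} with the coupling $l(l+1)$, $l=1,2,\ldots$, has a conserved differential operator of order $2l+1$. With the conformal generators and the reflection, this operator generates one of the nonlinear superconformal algebras $osp(2|2)_n$ of refs.~\cite{LP,AP}. Correa, del Olmo and Plyushchay \cite{COP} identified this hidden symmetry and showed that its supercharges violate the boundary condition at the origin. They traced the breaking of the double superconformal symmetry to the same cause. Calogero models at integer couplings have analogous integrals \cite{CV,CLP}, and these also take physical states to singular ones \cite{CL}.

Such arguments concern one particular space of states, and later work looked for a better one. A complex shift of the coordinates removes the conflict with the boundary condition at the price of a non-Hermitian Hamiltonian \cite{MP,CL}. Grinevich and Novikov \cite{GN} kept the singular wave functions and used an indefinite product, to which a pole $l(l+1)/x^2$ contributes $\lceil l/2\rceil$ negative squares; see also \cite{Der}. A many-body product of this kind appears in \cite{FHV}. For the related rational Cherednik algebras, unitarity was studied in \cite{ES}, signatures of type $A$ modules in \cite{Ven}, and signatures to leading order in the level in \cite{SA}. These works leave open whether some other space or scalar product makes the hidden symmetry unitary and, if not, how many negative-norm states are unavoidable.

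Here we answer both questions for all realizations that have a ground state. In one dimension the answer is the exact formula (\ref{main1}), valid for all orders and parameters. It shows that the Grinevich--Novikov number is the absolute minimum for the hidden symmetry. It also shows that in part of the range where ref.~\cite{COP} found the order $n$ symmetry broken, a different boundary condition restores it. For Calogero models the answer is a classification together with the counting law (\ref{main2}), which to our knowledge has no earlier counterpart for $r>1$. The ghosts appear one order below the total number of states, so the leading-order signature does not detect them. The many-body proof relies on structure theorems of Berest, Etingof and Ginzburg \cite{BEG}, which we state where they are needed.

Section 2 defines realizations and treats the conformal algebra alone. Section 3 deals with the order $n$, hidden and double superconformal symmetries. Section 4 classifies the realizations for Calogero models, and Section 5 counts their ghosts. Section 6 comments on the hypothesis and on open problems.

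\section{Realizations and ghosts of conformal mechanics}

Every algebra $\cA$ below consists of differential operators and is closed under the formal adjoint $\dagger$. It contains a Hamiltonian $H$ and the generators $K=\frac12x^2$ and $D=\frac14\{x,p\}$. The dynamical integrals are polynomials in $t$ with coefficients in the algebra that they generate at $t=0$, so we set $t=0$. Put
\begin{equation}
N=H+K .
\end{equation}
We say that $T$ has degree $j$ if $[N,T]=jT$. Our algebras are spanned by elements of integer degree.

A \emph{realization} of $\cA$ is an $\cA$-module $V$ with two properties:
\begin{itemize}
\item it has a nondegenerate Hermitian form with $\langle Tu,v\rangle=\langle u,T^\dagger v\rangle$;
\item it contains a \emph{ground state}, that is, a nonzero vector annihilated by all elements of negative degree.
\end{itemize}
The vectors need not be functions, and multiplicities are arbitrary. The \emph{ghost number} $\kappa(V)$ is the supremum of the dimensions of negative definite subspaces. The realization is unitary if $\kappa=0$. By nondegeneracy, an $m$-dimensional subspace on which the form vanishes also forces $\kappa\ge m$.

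A ground state exists whenever $N$ has an eigenvector $u$ and the real parts of its eigenvalues are bounded below: take $Tu\neq0$ with $T$ of the lowest possible degree. It also exists in the usual Hilbert space setting, where $N$ is self-adjoint and bounded below and $\cA$ acts on $V=\bigcap_k{\rm Dom}\,N^k$. There every $T$ has an adjoint on $V$, so it is continuous on this Fr\'echet space by the closed graph theorem. The relation $[N,T]=jT$ then integrates to $e^{itN}T=e^{ijt}Te^{itN}$. Thus $T$ shifts spectral supports by $j$, and the same argument applies to any $u\ne0$ of bounded spectral support.

Consider first the conformal algebra of
\begin{equation}
H_\alpha=\frac12\Big(-\frac{d^2}{dx^2}+\frac{\mu^2-\frac14}{x^2}\Big),\qquad \mu=\alpha+\tfrac12\in\R .
\end{equation}
The operator $J=\frac12(K-H_\alpha)+iD$ has degree $-2$, and
\begin{equation}\label{JJ}
J^\dagger J=\tfrac14\big((N-1)^2-\mu^2\big),\qquad JJ^\dagger=\tfrac14\big((N+1)^2-\mu^2\big).
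\end{equation}
Call $v\neq0$ a \emph{primary of index} $\lambda=\pm\mu$ if $Jv=0$ and $Nv=(1+\lambda)v$. If $u\ne0$ and $Ju=0$, then by (\ref{JJ}) either $u$ or $(N-1+\mu)u$ is a primary.

Let $\lambda\notin\Z$. The tower $v_j=(J^\dagger)^jv$ satisfies $Jv_j=j(j+\lambda)v_{j-1}$. Its vectors are therefore nonzero and mutually orthogonal, and
\begin{equation}\label{norm}
\langle v_j,v_j\rangle=c\,j!\,\Gamma(\lambda+1+j),\qquad c\in\R .
\end{equation}
If $c\le0$, the ghost number is infinite. If $c>0$, the number of negative terms in (\ref{norm}) is
\begin{equation}\label{k}
k(\lambda)=\max\Big\{0,\Big\lfloor\frac{1-\lambda}{2}\Big\rfloor\Big\},\qquad\text{in particular}\quad k(-l-\tfrac12)=\lceil l/2\rceil .
\end{equation}
The tower is realized, with $c=\frac12$, on the Laguerre space (cf.~\cite{Der})
\begin{equation}\label{Fl}
\cF_\lambda=x^{\lambda+1/2}\,\C[x^2]\,e^{-x^2/2}.
\end{equation}
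The form is $\int_0^\infty\bar fg\,dx$, continued analytically in $\lambda$ by means of $\int_0^\infty x^se^{-x^2}dx=\frac12\Gamma(\frac{s+1}2)$. For $\lambda>-1$, integer or not, it is the ordinary positive product.

\section{Ghosts of nonlinear superconformal symmetry}

Let $\nabla_\gamma=\frac d{dx}+\frac\gamma x$. The order $n$ superconformal algebra $\cA_{n,\alpha}$ \cite{LP,AP} is generated by $H={\rm diag}(H_{\alpha-n},H_\alpha)$, $K$, $D$, $\sigma_3$, the supercharges
\begin{equation}\label{S}
S_m=x^m\,\nabla_{\alpha-n+m+1}\cdots\nabla_{\alpha-1}\nabla_\alpha\,\sigma_+,\qquad m=0,\ldots,n,
\end{equation}
and their adjoints. Put $\nu=\alpha+\frac12$. We shall prove that \emph{for all $n\geq1$ and $\alpha\in\R$, the minimum of the ghost number over all realizations of $\cA_{n,\alpha}$ is}
\begin{equation}\label{main1}
\kappa_{\min}=\begin{cases}
\Big\lfloor\dfrac{1+\min(\nu,\,n-\nu)}{2}\Big\rfloor, & 0<\nu<n,\ \ \nu\notin\Z,\\[8pt]
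0, &\text{otherwise.}
\end{cases}
\end{equation}

We use an oscillator version of the planar picture of ref.~\cite{AP}. To each $\mu\in\nu+\Z$ attach a sector with the Hamiltonian $H_{\mu-1/2}$. Define operators from sector $\mu$ to sector $\mu-1$ by
\begin{equation}
a=\tfrac12(x+\nabla_{\mu-1/2}),\qquad b^\dagger=\tfrac12(x-\nabla_{\mu-1/2}),
\end{equation}
and let $a^\dagger$ and $b$ be their adjoints. Direct multiplication shows that $a$ and $b$ are two commuting canonical oscillators of degree $-1$, and that in sector $\mu$
\begin{equation}
n_a=a^\dagger a=\tfrac12(N-1+\mu),\qquad n_b=b^\dagger b=\tfrac12(N-1-\mu),\qquad ab=J .
\end{equation}
The eigenspaces of $\sigma_3$ are the sectors $\nu$ and $\nu-n$, and $S_m=(a+b^\dagger)^m(a-b^\dagger)^{n-m}$. The supercharges thus span the same space as the monomials $a^j(b^\dagger)^{n-j}$. In particular, $\cA_{n,\alpha}$ contains $a^n$, from sector $\nu$ to sector $\nu-n$, and $b^n$, in the opposite direction.

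Let $\nu\notin\Z$ and $\epsilon=\pm1$. \emph{In any module, sector $\nu$ contains a primary of index $\epsilon\nu$ if and only if sector $\nu-n$ contains a primary of index $\epsilon(\nu-n)$.} For $\epsilon=1$ take $T=a^n$. The identities
\begin{equation}
TJ=JT,\qquad T^\dagger T=\prod_{j=0}^{n-1}(n_a-j),\qquad TT^\dagger=\prod_{j=1}^{n}(n_a+j)
\end{equation}
hold in the algebra, and hence in every module. They show that $T$ and $T^\dagger$ are injective on the eigenvectors of $n_a$, in the respective sectors, with non-integer eigenvalue. A primary $v$ of index $\nu$ in sector $\nu$ has $n_a=\nu$, so $Tv$ is a primary of index $\nu-n$. Conversely, let $v$ be a primary of index $\nu-n$ in sector $\nu-n$, and put $u=T^\dagger v\ne0$. Then $TJu=JTT^\dagger v=0$ and $n_aJu=(\nu-1)Ju$. Hence $Ju=0$, and $u$ is a primary of index $\nu$. For $\epsilon=-1$ the same argument works with $T=b^n$ and $n_b$.

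A ground state, projected to a suitable sector, gives a primary. Every realization therefore contains two towers, of indices $\epsilon\nu$ and $\epsilon(\nu-n)$. They are orthogonal because they lie in different sectors, and so
\begin{equation}\label{low}
\kappa\ \ge\ \min_{\epsilon=\pm1}\big[k(\epsilon\nu)+k(\epsilon(\nu-n))\big].
\end{equation}
By (\ref{k}), this is the right-hand side of (\ref{main1}).

To attain the bound, observe that $x$ and $\nabla_{\lambda-1/2}$ map $\cF_\lambda$ to $\cF_{\lambda-1}$, while their formal adjoints $x$ and $-\nabla_{1/2-\lambda}$ map $\cF_{\lambda-1}$ to $\cF_\lambda$. They are true adjoints for $\lambda>0$ by partial integration, and for all $\lambda\notin\Z$ by analytic continuation. Use this with $\lambda=\mu$ if $\epsilon=1$, and with $\lambda=1-\mu$ if $\epsilon=-1$. It shows that assigning $\cF_{\epsilon\mu}$ to sector $\mu$ represents both oscillators with the correct adjoints. So $\cF_{\epsilon(\nu-n)}\oplus\cF_{\epsilon\nu}$ is a realization, and its ghost number is the bracket in (\ref{low}). For $\nu\in\Z$ assign $\cF_{|\mu|}$ to sector $\mu$. Only steps with $\lambda\geq1$ occur, and the realization is unitary. This proves (\ref{main1}).

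It follows that \emph{$\cA_{n,\alpha}$ has no unitary realization exactly when}
\begin{equation}
\tfrac12<\alpha<n-\tfrac32,\qquad \alpha\notin\tfrac12+\Z .
\end{equation}
With the boundary condition of ref.~\cite{COP}, the symmetry is broken for all non-half-integer $0<\alpha<n$. In the windows $0<\alpha<\frac12$ and $n-\frac32<\alpha<n$, one of the partner Hamiltonians admits several self-adjoint extensions, and the one selected by (\ref{Fl}) restores the full symmetry. For $n=1$ the role of these extensions was studied in \cite{FP}.

The hidden symmetry of $H_l$ is the case $\alpha=l$, $n=2l+1$. Indeed, $H_{-l-1}=H_l$, and splitting functions on the punctured line into even and odd parts turns the reflection into $\sigma_3$. Formula (\ref{main1}) gives
\begin{equation}\label{hid}
\kappa_{\min}^{\rm hidden}=\lceil l/2\rceil .
\end{equation}

The double superconformal symmetry occurs at $\alpha=n+p$, $p=1,2,\ldots$. It is generated by $\cA_{n,n+p}$ and $\cA_{n+2p+1,n+p}$, which share the Hamiltonian. The possible indices are $\pm(n+p+\frac12)$ in one sector and $\pm(p+\frac12)$ in the other. By the statement on primaries, the first algebra links indices of equal sign, and the second links indices of opposite sign. Hence all four towers are present. Two towers in the same sector are orthogonal, since their eigenvalues of $N$ differ by odd integers. The orthogonal sum of the four spaces (\ref{Fl}) realizes both algebras, and so
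\begin{equation}
\kappa_{\min}^{\rm double}=\lceil p/2\rceil+\lceil (n+p)/2\rceil .
\end{equation}

\section{Hidden symmetries of Calogero models}

Let $W$ be a finite irreducible Coxeter group acting in $\R^r$. Choose a unit normal $\beta$ to each mirror, and let $s_\beta$ be the corresponding reflection. Fix $W$-invariant integers $l_\beta\ge1$, and put
\begin{equation}
H=\frac12\Big(-\Delta+\sum_\beta\frac{l_\beta(l_\beta+1)}{(\beta\cdot x)^2}\Big),\qquad \delta=\prod_\beta(\beta\cdot x)^{l_\beta}.
\end{equation}
The ring $Q$ of quasi-invariants consists of the polynomials whose normal derivatives of orders $1,3,\ldots,2l_\beta-1$ vanish on each mirror $\beta^\perp$. It contains the invariants and $\delta^2\C[x]$. Let $\cB$ be the algebra of differential operators with coefficients in $\C[x,\delta^{-1}]$ that preserve $\delta^{-1}Q$. We use two published results.
\begin{itemize}
\item[(A)] For homogeneous $q\in Q$, the operator $(\ad H)^{\deg q}q$ is a nonzero multiple of an integral of motion $L_q\in\cB$ with leading term $q(-i\partial)$ \cite{CV,Ber}.
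\item[(B)] The algebra $\cB$ is simple and Morita equivalent to the Weyl algebra, hence Noetherian. It is generated by all $q\in Q$ and all $L_q$. Its invariant subalgebra $\cB^W$, which is isomorphic to a spherical Cherednik algebra, is generated by the $q$ and $L_q$ with invariant $q$ \cite{BEG}.
\end{itemize}
By (A), $q$ and $L_q$ are the two ends of a finite conformal multiplet. So the \emph{manifest} algebra $\cB^W$ is generated by $K$ and the Liouville integrals. The \emph{hidden} integrals are the $L_q$ with non-invariant $q$; for $r=1$, $L_{x^{2l+1}}$ is the supercharge of ref.~\cite{COP}. Since $H$ and $Q$ generate $\cB$, this algebra is closed under $\dagger$, and $\ad H$ is locally nilpotent on it. So is $\ad q$ for every $q\in Q$, because it lowers the order of a differential operator.

Following \cite{FHV}, we consider the space
\begin{equation}\label{form}
F=\delta^{-1}Q\,e^{-x^2/2},\qquad \langle f,g\rangle=\int_{\R^r+i\xi}f^*(z)g(z)\,dz,\qquad f^*(z)=\overline{f(\bar z)},
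\end{equation}
where $\xi\in\R^r$ lies on no mirror. The group $W$ acts on $F$ through $Q$. The space $F$ is a $\cB$-module because $e^{\ad K}$ preserves $\cB$. We have $e^{\ad K}N=H+x\cdot\partial+\frac r2$, and $H$ lowers the homogeneity by two. Therefore $N$ is diagonalizable on $F$. The subspace $F(d)$ with $\deg q\le d$ is the sum of the eigenspaces with eigenvalues at most $d+\frac r2-\sum_\beta l_\beta$; we call these the states up to level $d$. The lowest eigenspace is one-dimensional.

The integral (\ref{form}) does not depend on $\xi$. Within a chamber this is Cauchy's theorem. Crossing the wall $\beta^\perp$ picks up the residue in $s=\beta\cdot z$. This residue vanishes, since the integrand is $s^{-2l_\beta}$ times a quasi-invariant times a function that is regular and even in $s$. Hence the form is Hermitian and $W$-invariant, and it respects $\dagger$ by partial integration. On functions without poles it is the positive $L^2$ product.

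For a subgroup $G\subset W$ and an irreducible representation $\tau$ of $G$, the space $F_\tau={\rm Hom}_G(\tau,F)$ is a $\cB^G$-module with an induced form. It is nonzero, because $\delta^2\C[x]$ contains every $\tau$ infinitely often. We shall prove the following three statements.

\medskip
\emph{{\rm (i)} Every algebra $\cC$ with $\cB^W\subset\cC\subset\cB$ equals $\cB^G$, where $G$ is the subgroup that fixes $\cC$ pointwise.}

\emph{{\rm (ii)} The irreducible realizations of $\cB^G$ are the $F_\tau$. They are pairwise inequivalent, and their forms are unique up to a real factor. Every realization contains some $F_\tau$ as a submodule.}

\emph{{\rm (iii)} The ghost number of $F_\tau$ up to level $d$ satisfies, as $d\to\infty$,}
\begin{equation}\label{main2}
\kappa_\tau(d)=\frac{d^{\,r-1}}{(r-1)!\,|G|}\sum_\beta\Big\lceil\frac{l_\beta}2\Big\rceil\big(\dim\tau+\chi_\tau(s_\beta)\big)+O\Big(\frac{d^{\,r-1}}{\log d}\Big),
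\end{equation}
\emph{where $\chi_\tau$ is the character of $\tau$, extended by zero outside $G$.}
\medskip

Statement (i) is an instance of noncommutative Galois theory \cite{Mon}, and we include its proof. The only units of $\cB$ are the constants, so $W$ acts by outer automorphisms. The summands of the crossed product $\cB\rtimes W=\bigoplus_w\cB w$ are then simple and pairwise non-isomorphic $\cB$-bimodules. Every sub-bimodule is thus a sum of some of them, and the crossed product is simple. Morita theory for the averaging idempotent now gives three facts: $\cB^W$ is simple and Noetherian; $\cB$ is finitely generated over it on each side; and the right $\cB^W$-linear endomorphisms of $\cB$ form $\cB\rtimes W$.

It follows that $\cC$ is a Noetherian domain, finite over $\cB^W$. Each nonzero $c\in\cC$ obeys a relation $\sum_ju_jc^j=0$ with $u_j\in\cB^W$, and after cancelling powers of $c$ we may take $u_0\neq0$. So every nonzero ideal of $\cC$ meets $\cB^W$ nontrivially, and $\cC$ is simple.

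The right $\cC$-linear endomorphisms of $\cB$ form a sub-bimodule of $\cB\rtimes W$, which must be $\bigoplus_{w\in G}\cB w$. They are therefore all right $\cB^G$-linear. A finitely generated torsion-free module over a Noetherian domain embeds in a free module \cite{MR}, so there is a nonzero right $\cC$-linear map $\phi:\cB\to\cC$. Its image lies in $\{c\in\cC:\ c\,\cB^G\subset\cC\}$, which is a two-sided ideal of $\cC$. By simplicity this ideal contains $1$, and (i) follows.

For (ii) we use the automorphism $\theta=e^{\ad K}e^{-\frac12\ad H}$. It commutes with $W$ and sends $x\cdot\partial+\frac r2$ to $-N$. Hence each $\cB^G$ is spanned by elements of integer degree. For a homogeneous invariant polynomial $p$, the element $\theta(p)\in\cB^W$ has degree $-\deg p$. Call a module \emph{bounded} if all such $\theta(p)$ with $\deg p>0$ act locally nilpotently.

\emph{Every bounded $\cB$-module $M$ is a direct sum of copies of $F$.} To see this we use the Morita equivalence of \cite{BEG} in explicit form. Among the operators with coefficients in $\C[x,\delta^{-1}]$, let $P$ consist of those mapping $\delta^{-1}Q$ into $\C[x]$, and $P'$ of those mapping $\C[x]$ into $\delta^{-1}Q$. Both contain $\delta$. The products $PP'$ and $P'P$ are nonzero ideals in the Weyl algebra and in $\cB$, so they equal these simple algebras. Thus $P\otimes_\cB-$ is an equivalence of module categories.

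Let $M^\theta$ be $M$ with $T$ acting as $\theta(T)$. Since $\ad p$ is locally nilpotent on $P$, the invariants $p$ act locally nilpotently on $P\otimes_\cB M^\theta$. Their only common zero is the origin, so the coordinates $x_i$ act locally nilpotently too. By Kashiwara's theorem \cite{Cou}, such a module over the Weyl algebra is a direct sum of copies of the simple delta-function module. Consequently all bounded $\cB$-modules are direct sums of copies of one simple module. The module $F$ is bounded and has a one-dimensional lowest level, so it is that simple module, and its endomorphisms are scalars. The form (\ref{form}) is nonzero, and hence nondegenerate.

Now let $M$ be the $\cB^G$-module generated by a ground state $v$. The $\cB$-module $\widetilde M=\cB\otimes_{\cB^G}M$ is generated by $1\otimes v$, which every $\theta(p)$ annihilates. Since $\ad\theta(p)$ is locally nilpotent on $\cB$, the module $\widetilde M$ is bounded. So $\widetilde M=F\otimes Y$, where $Y={\rm Hom}_\cB(F,\widetilde M)$ is a representation of $G$. Then $M=\widetilde M^G=(F\otimes Y)^G$ is a direct sum of modules $F_\tau$.

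By the density theorem, any $G$-equivariant map from a finite-dimensional $G$-stable subspace of $F$ into $F$ is given by an element of $\cB$. After averaging, it is given by an element of $\cB^G$. The $F_\tau$ are therefore simple and pairwise inequivalent, with scalar endomorphisms. Any second invariant Hermitian form on $F_\tau$ differs from the first by a module endomorphism, since the levels are finite-dimensional and mutually orthogonal. It is thus a real multiple of the first. This proves (ii).

\section{Ghosts of Calogero models}

We turn to (iii). Put $k_\beta=\lceil l_\beta/2\rceil$, and let $\kappa(d)$ be the ghost number of $F(d)$. The constants $C$, $C'$ below do not depend on $d$.

The upper bound comes from the poles. Let $E(d)$ be the direct sum, over all mirrors, of $k_\beta$ copies of the polynomials of degree at most $d$ on $\beta^\perp$. Define the $W$-equivariant map
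\begin{equation}\label{rho}
\rho:F(d)\to E(d),\qquad \delta^{-1}q\,e^{-x^2/2}\ \mapsto\ \big(\partial_\beta^{\,2j}q\,|_{\beta^\perp}\big)_{\beta,\ 0\le j<k_\beta}.
\end{equation}
On its kernel, all normal derivatives of $q$ of order less than $l_\beta$ vanish on $\beta^\perp$; the odd ones do so by quasi-invariance. Then $\delta$ divides $q$, and the form is positive. So $\rho$ is injective on every negative definite subspace, and
\begin{equation}\label{up}
\kappa(d)\le\dim E(d)=\binom{d+r-1}{r-1}\sum_\beta k_\beta .
\end{equation}

For the lower bound we construct ghosts at each mirror and show that they hardly overlap. Write $x=y+s\beta$ with $y\in\beta^\perp$. Put $\omega_\beta=\delta/s^{l_\beta}$ and $\eta_\beta=\deg\omega_\beta$, and note that $\omega_\beta^2$ is even in $s$. We have $\int_{\R+i}s^{2j}e^{-s^2}ds=\Gamma(j+\frac12)$ for all $j\in\Z$. By Section 2 with $\lambda=-l_\beta-\frac12$, there are thus even polynomials $\phi_{\beta1},\ldots,\phi_{\beta k_\beta}$ with
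\begin{equation}\label{phi}
\int_{\R+i}\phi_{\beta j}^*\,\phi_{\beta j'}\,s^{-2l_\beta}e^{-s^2}ds=-\delta_{jj'} .
\end{equation}
Take polynomials $p_{\beta j}(y)$ of degree at most $d-d_0$, where $d_0\geq1$ is a sufficiently large constant, and set
\begin{equation}
u_\beta=\sum_j\phi_{\beta j}(s)\,p_{\beta j}(y)\,e^{-x^2/2},\qquad f_\beta=d^{-\eta_\beta/2}\,\delta^{-1}\omega_\beta^2\,u_\beta,\qquad f=\sum_\beta f_\beta .
\end{equation}
The polynomial $\omega_\beta^2\phi_{\beta j}p_{\beta j}$ is even in $s$ and divisible by $(\beta'\cdot x)^{2l_{\beta'}}$ for each $\beta'\ne\beta$. It is therefore a quasi-invariant, and $f\in F(d)$. Let $\|p\|^2=\sum_{\beta,j}\int|p_{\beta j}|^2e^{-y^2}dy$, so that $\|u_\beta\|_{L^2}\le C\|p\|$.

We need one elementary estimate. On polynomials of degree at most $d$ times the Gaussian, multiplication by a fixed polynomial of degree $m$ has $L^2$ norm $O(d^{m/2})$. This is seen by writing the coordinates through creation and annihilation operators.

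For $\beta\ne\beta'$ the poles cancel in $f_\beta^*f_{\beta'}$, because $\omega_\beta^2\omega_{\beta'}^2/\delta^2$ is a polynomial. Its degree is $\eta_\beta+\eta_{\beta'}-l_\beta-l_{\beta'}$. Hence
\begin{equation}
|\langle f_\beta,f_{\beta'}\rangle|\le C\,d^{-(l_\beta+l_{\beta'})/2}\|p\|^2\le C\,d^{-1}\|p\|^2 .
\end{equation}
The product $f_\beta^*f_\beta=d^{-\eta_\beta}s^{-2l_\beta}\omega_\beta^2u_\beta^*u_\beta$ has a pole only at $s=0$, so we may keep $y$ real. Expand $\omega_\beta^2$ in powers of $s^2$. The first term is $\omega_\beta(y)^2$, and the others have degree at most $2\eta_\beta-2$ in $y$. Using (\ref{phi}) for the first term and the estimate for the others, we get
\begin{equation}\label{A}
\langle f,f\rangle\le-(p,Ap)+\frac{C'}{d}\|p\|^2,\qquad (p,Ap)=\sum_{\beta,j}d^{-\eta_\beta}\int\omega_\beta(y)^2|p_{\beta j}|^2e^{-y^2}dy .
\end{equation}
Here $0<A\le C$, by the same estimate. On the span of the eigenvectors of $A$ with eigenvalues above $C'/d$ we have $\langle f,f\rangle<0$ for $p\ne0$. Thus $\kappa(d)$ is at least the number of these eigenvalues. For $r=1$ we have $A=1$, and (\ref{up}) is an equality for large $d$.

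For $r\ge2$ we control the small eigenvalues through the determinant. Consider one block $A_\beta$ of $A$. Let $h_m(y)$ be the orthonormal Hermite polynomials, with the multi-indices $m$ in graded lexicographic order. Let $c_0y^\gamma$, $|\gamma|=\eta_\beta$, be the leading monomial of the nonzero polynomial $\omega_\beta(y)$. Then
\begin{equation}
\omega_\beta h_m=c_0\,2^{-\eta_\beta/2}\sqrt{\frac{(m+\gamma)!}{m!}}\;h_{m+\gamma}+\text{earlier terms}.
\end{equation}
The Gram determinant of the $\omega_\beta h_m$ is the product of the squared distances from each vector to the span of its predecessors. These predecessors are orthogonal to $h_{m+\gamma}$, and so
\begin{equation}
\det A_\beta\ \ge\prod_{|m|\le d-d_0}\Big[c_0^2\,2^{-\eta_\beta}\prod_{i=1}^{r-1}\Big(\frac{m_i+1}{d}\Big)^{\gamma_i}\Big].
\end{equation}
For each $i$,
\[
\sum_{|m|\le d-d_0}\log\frac d{m_i+1}\ \le\ d^{\,r-2}\log\frac{d^d}{d!}\ \le\ d^{\,r-1}.
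\]
Therefore $\log\det A\ge-Cd^{\,r-1}$. If $A$ has $n_0$ eigenvalues not exceeding $C'/d$, then $A\le C$ gives $\log\det A\le n_0\log(C'/d)+O(d^{\,r-1})$. Hence $n_0=O(d^{\,r-1}/\log d)$. The size of $A$ is $\dim E(d)+O(d^{\,r-2})$, and with (\ref{up}) we obtain
\begin{equation}\label{tot}
0\le\dim E(d)-\kappa(d)=O(d^{\,r-1}/\log d).
\end{equation}

It remains to separate the representations of $G$. Choose a $W$-stable maximal negative subspace of $F(d)$, by diagonalizing the form against an invariant positive product. The multiplicity of $\tau$ in this subspace is $\kappa_\tau(d)$. The map (\ref{rho}) embeds it equivariantly in $E(d)$, with codimension (\ref{tot}). Within this error, $\kappa_\tau(d)$ is thus the multiplicity of $\tau$ in $E(d)$.

Only the mirrors preserved by $w\in W$ contribute to the trace of $w$ on $E(d)$. The contribution of such a mirror is $k_\beta$ times the coefficient of $t^d$ in $\big[(1-t)\det(1-tw|_{\beta^\perp})\big]^{-1}$. It equals $k_\beta d^{\,r-1}/(r-1)!+O(d^{\,r-2})$ if $w$ fixes the mirror pointwise, that is, if $w=1$ or $w=s_\beta$. Otherwise it is $O(d^{\,r-2})$. The orthogonality of characters now gives (\ref{main2}).

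Every term of the sum in (\ref{main2}) is non-negative. All of them vanish only if $G$ contains every reflection and each reflection acts in $\tau$ as $-1$. This means that $G=W$ and $\tau$ is the sign representation. Anti-invariant quasi-invariants are divisible by $\prod_\beta(\beta\cdot x)^{2l_\beta+1}$, so this $F_\tau$ consists of the usual regular Calogero states and is unitary. Note also that every $F_\tau$ has an infinite-dimensional subspace of pole-free states. A realization that contains $F_\tau$ with a non-positive multiple of its form therefore has $\kappa=\infty$.

Combining (i)--(iii), we conclude that \emph{the usual space of states is the only irreducible unitary realization of the manifest algebra. Once any one hidden integral is adjoined, no realization is unitary, and for $r\ge2$ every realization has infinitely many ghosts.}

As an example, take $r+1$ particles with the coupling $l$. The supercharge of ref.~\cite{CLP} is $L_q$ with $q=\prod_{i<j}(x_i-x_j)^{2l+1}$, so $G$ is the alternating group. Formula (\ref{main2}) becomes
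\begin{equation}
\kappa_\tau(d)\sim\Big\lceil\frac l2\Big\rceil\,\frac{\dim\tau}{[(r-1)!]^2}\;d^{\,r-1}.
\end{equation}
For two particles this reproduces (\ref{hid}), and for three it gives $\lceil l/2\rceil\,d$ ghosts to leading order.

\section{Discussion and outlook}

The violation of the boundary condition found in ref.~\cite{COP} is thus a consequence of the algebra itself. The complex shift of refs.~\cite{MP,CL} does not remove the obstruction. The shifted operators obey the same relations, and the functions $f(x+i\xi)$, $f\in F$, are regular, decay rapidly and include a ground state. No positive scalar product on an invariant space containing them can make the adjoint relations hold. In one dimension the bound (\ref{low}) needs even less: its proof used only the Hermiticity of $H$, $K$, $D$ and $\sigma_3$.

The ground state hypothesis cannot be dropped. Smooth functions with compact support away from the singularities form a module with a positive invariant form. Twist this module by the automorphism that multiplies elements of degree $j$ by $i^j$, which respects $\dagger$ and exchanges $H$ with $K$. Then $H$ acts as multiplication by $\frac12x^2\ge0$, and the domain is invariant under time translations and dilatations. So positivity of $H$ alone gives no obstruction. The obstruction appears when $H+K$ is required to be a proper semibounded Hamiltonian as well.

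Several problems remain. We have not found the many-body analog of (\ref{main1}) for a pair of Calogero models whose non-integer couplings differ by an integer. We do not claim that the error term in (\ref{main2}) is optimal. Finally, the contour form also exists for the deformed Calogero systems considered in \cite{FHV}, and it would be interesting to know whether each of their singular hyperplanes contributes $\lceil l_\beta/2\rceil$ families of ghosts in every realization.

\end{document}
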